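\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\tr}{tr}

\title{Explicit integrable discretizations of arbitrary order\\
for lattices of the Toda type,\\ with $2\times2$ Lax representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract.} Each of the eleven Toda and relativistic Toda
flows in Suris's collection is shown to have explicit, local, symplectic and
completely integrable time discretizations of arbitrarily high order. The maps
are birational, and they have $2\times2$ Lax representations with the
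$r$--matrix of the flow. Their order is the largest that their range of
dependence allows. For the Toda, modified Toda and relativistic Toda lattices,
the maps of even order are diffeomorphisms of the whole real phase space for
every stepsize, and all momenta and relative displacements stay bounded for all
time.}

\setcounter{section}{-1}
\section{Introduction}

Suris's collection (arXiv:solv-int/9703004, referred to below as [S]) lists
eleven Hamiltonian flows of the Toda type, together with integrable
discretizations, $2\times2$ Lax representations and $r$--matrices. The
discretizations are of two kinds. Those of the first kind exist for all eleven
flows. They are implicit, and on a periodic lattice they are two--valued and
depend on all sites at once. Those of the second kind are explicit and local,
but they are given only for nonrelativistic lattices.

High accuracy can be reached by composing implicit maps with different
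stepsizes, since these maps share their integrals. The result is again implicit
and nonlocal. The same argument does not apply to the explicit maps, whose
integrals depend on the stepsize. All explicit local integrable discretizations
of these lattices that I know of, in [S] or later, are of order one or two.

This paper gives explicit local integrable discretizations of every order, for
all eleven flows. The lattice is cut into cells of $2m$ sites. The transfer
matrix of each cell is slightly deformed and split into two factors, whose
determinants contain Taylor polynomials of $e^{hf(z)}$ and $e^{-hf(z)}$. Here $z$ is
the spectral parameter and $f$ is a function attached to the flow. Adjacent
factors from neighbouring cells are then multiplied. This step has order $2m$
for the nonrelativistic lattices and order $m$ for the relativistic ones. No
scheme with the same range of dependence, integrable or not, has a higher order.

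There is a price. The maps commute with the shift by a cell, but not with the
shift by one site. As for the explicit maps of [S], the integrals are
deformations of those of the flow.

Sect.~1 puts the flows into a common form, and Sect.~2 contains the necessary
algebra. The maps and the main theorem are in Sect.~3, and the proof occupies
Sect.~4--6. Earlier work is discussed in Sect.~7.

\section{The flows TL and RTL$\pm$: a common parametrization}

The lattice is periodic with $N$ sites, and $\{p_k,x_j\}=\delta_{kj}$. Each
parametrization in [S] corresponds to a pair of polynomials
$\vp(z)=\vp_0+\vp_1z$, $\psi(z)=\psi_0+\psi_1z$:
\begin{center}
\begin{tabular}{c|l|c|c}
Sect. of [S]& system &$\vp$&$\psi$\\ \hline
4& Toda lattice &$1$&$1$\\
5& modified Toda lattice &$z$&$1$\\
6& TL, mixed bracket &$1+\epsilon z$&$1$\\
8& relativistic Toda lattice &$z$&$g^2z$\\
9& RTL, linear bracket &$1$&$z$\\
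10& RTL, first mixed parametrization &$z$&$g^2(z+\delta)$\\
11& RTL, second mixed parametrization &$1+\epsilon z$&$z$
\end{tabular}
\end{center}
The constants are real, and $\epsilon,g\ne0$. For $\vp=1$, $z$, $1+\epsilon z$
put, respectively,
\[
y=p,\qquad y=e^p,\qquad y=(e^{\epsilon p}-1)/\epsilon .
\]
Then $dy/dp=\vp(y)=e^{\vp_1p}$, and $y$ runs through the unbounded interval
$J=\{z\in\R:\vp(z)>0\}$. We use the abbreviations
\[
v_k=e^{x_k-x_{k-1}},\qquad \gamma_k=\psi(y_k)e^{-x_k},\qquad
\omega=\vp_0\psi_1-\vp_1\psi_0,\qquad \nu=\vp_1\psi_1 .
\]
In the relativistic cases ($\psi_1\neq0$) let $z_*$ be the zero of $\psi$, so
that $\omega=\psi_1\vp(z_*)$, and put
\[
d_k=y_k-z_*-\omega v_k .
\]
These are the variables $d_k$ of [S]. The phase space $\cP$ is $\R^{2N}$ if
$\psi=1$. Otherwise it is the subset of $\R^{2N}$ where all $d_k\ne0$.

\subsection{The flows TL and RTL+}

Hamiltonian equations of motion:
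\begin{equation}\label{plus}
\dot x_k=y_k+\psi_1\vp(y_k)v_{k+1},\qquad \dot p_k=u_{k+1}-u_k,\qquad
u_k=\psi(y_{k-1})v_k .
\end{equation}
To these seven flows we attach the function $f(z)=-z$.

\subsection{The flow RTL$-$}

Hamiltonian equations of motion:
\begin{equation}\label{minus}
\dot x_k=-\frac{1+\nu v_k}{d_k},\qquad \dot p_k=u_{k+1}-u_k,\qquad
u_k=\frac{\psi_1v_k}{d_k}.
\end{equation}
To these four flows we attach the function $f(z)=1/(z-z_*)$.

\subsection{Lax representations}

The Lax matrix is
\begin{equation}\label{L}
L_k=\begin{pmatrix}z-y_k&e^{x_k}\\-\vp(z)\gamma_k&\omega\end{pmatrix},
\qquad \det L_k=\vp(y_k)\psi(z).
\end{equation}
Up to a scalar factor and a diagonal conjugation it is the Lax matrix of [S],
with $z=-\lambda$ if $\vp=1$, and $\vp(z)=\lambda^{-2}$ otherwise. All flows
satisfy
\begin{equation}\label{zc}
\dot L_k=M_{k+1}L_k-L_kM_k,\qquad \tr M_k=f(z)+\vp_1u_k .
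\end{equation}
We record both products, from which (\ref{zc}) is read off. For (\ref{plus}):
\begin{align}
M_k&=\begin{pmatrix}\vp_1u_k&e^{x_k}\\-\vp(z)\gamma_{k-1}&-z\end{pmatrix},
\label{Mp}\\
M_{k+1}L_k&=\begin{pmatrix}-\vp(y_k)u_{k+1}&\psi_1\vp(y_k)e^{x_{k+1}}\\
\vp(z)y_k\gamma_k&-\vp(z)\psi(y_k)-\omega z\end{pmatrix},\label{MLp}\\
L_kM_k&=\begin{pmatrix}-\vp(y_k)u_k&-y_ke^{x_k}\\
-\vp(z)\psi_1\vp(y_k)\gamma_{k-1}&-\vp(z)\psi(y_k)-\omega z\end{pmatrix}.\notag
\end{align}
For (\ref{minus}):
\begin{align}
M_k&=\frac1{(z-z_*)d_k}\begin{pmatrix}-\omega v_k&e^{x_k}\\
-\vp(z)\psi(y_k)e^{-x_{k-1}}&d_k+\psi_1\vp(z)v_k\end{pmatrix},\notag\\
M_{k+1}L_k&=\begin{pmatrix}-\vp(y_k)u_{k+1}&0\\
-\vp(z)e^{-x_k}\big(\psi(y_{k+1})+\nu\psi(y_k)v_{k+1}\big)/d_{k+1}&-\nu
\end{pmatrix},\label{MLm}\\
L_kM_k&=\begin{pmatrix}-\vp(y_k)u_k&e^{x_k}(1+\nu v_k)/d_k\\0&-\nu\end{pmatrix}.
\notag
\end{align}

\section{Matrices with a prescribed determinant}

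In this section the coefficients of polynomials may be complex.

\subsection{Completion of a row}

Let $\cT_\ell$ be the affine space of polynomial matrices
\[
T(z)=\begin{pmatrix}A&B\\ \vp C&D\end{pmatrix},\qquad
A\ \text{monic of degree }\ell,\quad \deg B,\deg C\le\ell-1,\quad\deg D\le\ell .
\]
The underlying vector space, in which $\deg A\le\ell-1$, is denoted by
$\cT^0_\ell$. Put $\kappa(T)=\kappa(A)=\prod\vp(z_i)$, the product being taken
over the zeros of $A$. Thus $\kappa=1$ if $\vp=1$, and
$\kappa=(-\vp_1)^\ell A(z_0)$ if $\vp$ has a zero $z_0$. Multiplication of matrices
shows that
\begin{equation}\label{mult}
\cT_{\ell_2}\cT_{\ell_1}\subset\cT_{\ell_1+\ell_2},\qquad
\kappa(T_2T_1)=\kappa(T_2)\kappa(T_1).
\end{equation}
This remains true with coefficients in any commutative $\R$--algebra. For
$\kappa(T)\neq0$ we call $\Delta(T)=\det T/\kappa(T)$ the {\it reduced
determinant}. It is multiplicative, and its degree is at most $2\ell$.

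Let $X_\ell$ be the set of first rows $\xi=(A,B)$ with $A,B$ coprime and
$\kappa(A)\ne0$. It is Zariski open in an affine space of dimension $2\ell$.

\begin{lemma}\label{lcomp}
For $\xi\in X_\ell$ and a polynomial $\Delta$ of degree at most $2\ell$, there
is exactly one matrix $T[\xi;\Delta]\in\cT_\ell$ with first row $\xi$ and reduced
determinant $\Delta$. Its second row is linear in $\Delta$, with coefficients
that are regular rational functions on $X_\ell$.
\end{lemma}

\begin{proof}
We must solve $AD-\vp BC=\kappa\Delta$. Since $\vp B$ is invertible modulo $A$,
this determines $C$ of degree at most $\ell-1$. Then
$D=(\kappa\Delta+\vp BC)/A$ has degree at most $\ell$.
\end{proof}

For example,
\begin{equation}\label{one}
T[(z-y,e^x);\Delta]=\begin{pmatrix}z-y&e^x\\[1mm]
-\vp(z)\Delta(y)e^{-x}&\dfrac{\vp(y)\Delta(z)-\vp(z)\Delta(y)}{z-y}\end{pmatrix}.
\end{equation}
The choice $\Delta=\psi$ gives (\ref{L}).

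\subsection{$r$--matrix structure}

In the present gauge the $r$--matrices of [S] become, up to scalar summands,
\[
r(z,w)=\frac1{z-w}\begin{pmatrix}0&0&0&0\\0&\vp(w)&-\vp(w)&0\\
0&-\vp(z)&\vp(z)&0\\0&0&0&0\end{pmatrix}.
\]
Consider the skew--symmetric relation
\begin{equation}\label{rr}
\{T(z)\stackrel{\otimes}{,}T(w)\}=[\,r(z,w),T(z)\otimes T(w)\,].
\end{equation}
With arguments written as subscripts, its part concerning the first row is
\begin{equation}\label{AB}
\{A_z,A_w\}=\{B_z,B_w\}=0,\qquad
\{A_z,B_w\}=\frac{\vp_zB_zA_w-\vp_wA_zB_w}{z-w}.
\end{equation}
We equip $X_\ell$ with the bracket (\ref{AB}). For $\ell=1$ it reads
$\{y,e^x\}=\vp(y)e^x$, that is, $\{p,x\}=1$. The Jacobi identity for $\ell>1$
will follow from Sect.~2.4, and is not needed before.

\begin{lemma}\label{lr}
For each fixed $\Delta$, the matrix $T[\xi;\Delta]$, regarded as a function on
$X_\ell$, satisfies {\rm(\ref{rr})}.
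\end{lemma}

\begin{proof}
The remaining entries of (\ref{rr}) say that $\{C_z,C_w\}=\{D_z,D_w\}=0$ and
\begin{align*}
\{A_z,C_w\}&=\frac{\vp_wA_zC_w-\vp_zC_zA_w}{z-w},&
\{A_z,D_w\}&=\vp_z\vp_w\frac{B_zC_w-C_zB_w}{z-w},\\
\{B_z,D_w\}&=\vp_w\frac{B_zD_w-D_zB_w}{z-w},&
\{C_z,D_w\}&=\vp_w\frac{D_zC_w-C_zD_w}{z-w},\\
\{B_z,C_w\}&=\frac{A_zD_w-D_zA_w}{z-w}-\vp_1B_zC_w .
\end{align*}
All right--hand sides are polynomials obeying, in each variable, the degree
bounds of $\cT^0_\ell$. So (\ref{rr}) defines a bivector field on $\cT_\ell$.

The trace of $r$ over the first factor is a scalar plus $\vp_1E_{11}$, where
$E_{11}=\mathrm{diag}(1,0)$. Hence
\[
\{\det T(z),T(w)\}=\vp_1\det T(z)\,[E_{11},T(w)].
\]
Also $\{\kappa,T(w)\}=\vp_1\kappa\,[E_{11},T(w)]$. This is trivial for $\vp=1$,
and otherwise follows by setting $z=z_0$ in the brackets of $A_z$. Therefore the
coefficients of $\Delta(T)$ have zero bracket with every function.

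By Lemma~\ref{lcomp}, $(\xi,\Delta)$ are coordinates on the part of $\cT_\ell$
where $\xi\in X_\ell$. In these coordinates the only nonzero components of the
bivector are (\ref{AB}), which proves the lemma.
\end{proof}

\subsection{Merging and splitting}

Let $\ell=\ell_1+\ell_2$ with $\ell_1,\ell_2\ge1$. Fix a nonzero polynomial
$\Delta_1$ of degree at most $2\ell_1$. The {\it merging map} on
$X_{\ell_2}\times X_{\ell_1}$ is
\[
\mu(\xi_2,\xi_1)=\xi_2\,T_1,\qquad T_1=T[\xi_1;\Delta_1].
\]
If $\xi=\mu(\xi_2,\xi_1)$ lies in $X_\ell$, then for every $\Delta_2$ of degree at
most $2\ell_2$
\begin{equation}\label{prod}
T[\xi_2;\Delta_2]\,T[\xi_1;\Delta_1]=T[\xi;\Delta_2\Delta_1].
\end{equation}
Write $\kappa_1=\kappa(A_1)$. Multiplying $\xi=\xi_2T_1$ by the adjugate of $T_1$
gives
\begin{equation}\label{lin}
BA_1-AB_1=\Delta_1S,\qquad S=\kappa_1B_2 .
\end{equation}
For a given $\xi=(A,B)$, the first equation is a system of $\ell+\ell_1$ linear
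equations. Its $\ell+\ell_1$ unknowns are the coefficients of $A_1$ (monic of
degree $\ell_1$), of $B_1$ (degree $<\ell_1$) and of $S$ (degree $<\ell_2$).

The {\it splitting map} $\sigma(\xi)=(\xi_2,\xi_1)$ is defined as follows. Solve
this system, put $B_2=S/\kappa_1$, and let $A_2$ be the quotient in the division
of $A-\vp B_2C_1$ by $A_1$.

\begin{lemma}\label{lsplit}
The map $\mu$ is birational and preserves the brackets, and its inverse is $\sigma$.
At every point $\xi=\mu(\xi_2,\xi_1)$ that lies in $X_\ell$, the map $\sigma$ is
regular, jointly in $\xi$ and in the coefficients of $\Delta_1$.
\end{lemma}

\begin{proof}
We show that the linear system is nondegenerate at such a point. Suppose that
\[
Ba-Ab=\Delta_1s,\qquad \deg a,\deg b<\ell_1,\quad \deg s<\ell_2 .
\]
Choose polynomials with $R_1A+R_2B=1$. Then
\[
(a,b)=(R_1a+R_2b)\,(A,B)+\Delta_1s\,(R_2,-R_1).
\]
Now $(A,B)=\xi_2T_1$ and $\kappa_1\Delta_1I=\mathrm{adj}(T_1)\,T_1$. Hence
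$(a,b)=(\alpha,\beta)T_1$ with polynomials $\alpha,\beta$. Taking the first
component, and the determinant of the rows $(a,b)$ and $(A,B)$, we get
\[
a=\alpha A_1+\beta\vp C_1,\qquad s=\kappa_1(\alpha B_2-\beta A_2).
\]
Since $\deg a<\ell_1$, the first equation forces $\deg\alpha\le\deg\beta$. If
$\beta\neq0$, the second one then gives $\deg s\ge\ell_2$, which is excluded. So
$\alpha=\beta=0$. Thus $\sigma$ is regular at $\xi$ and returns $(\xi_2,\xi_1)$.

Such points exist. Indeed, since $\xi_2(z)$ never vanishes,
\begin{equation}\label{common}
\text{every common zero of $A$ and $B$ is a zero of $\Delta_1$.}
\end{equation}
If $A_1A_2$ is coprime to $\Delta_1$ and $B_2$ is small, then
$A=A_2A_1+\vp B_2C_1$ is coprime to $\Delta_1$, and so $\xi\in X_\ell$. Hence
$\sigma\circ\mu$ is the identity on a nonempty Zariski open set. The dimensions
are equal, so $\mu$ is birational.

By the Leibniz rule, a product of two matrices that satisfy (\ref{rr}) and are in
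involution with each other satisfies (\ref{rr}). By Lemma~\ref{lr} and
(\ref{prod}), the row $\mu(\xi_2,\xi_1)$ therefore satisfies (\ref{AB}).
\end{proof}

\subsection{Canonical coordinates}

For a segment $I=\{a,\dots,b\}$ of $\ell$ sites, let $\chi_I(x,p)$ be the first
row of $L_b\cdots L_a$. Its value of $\kappa$ is $\prod_{k\in I}\vp(y_k)\ne0$.
Its entries can have a common zero only at a zero of $\psi$. There
\[
L_k(z_*)=\begin{pmatrix}1\\ \omega e^{-x_k}\end{pmatrix}
\big(z_*-y_k,\ e^{x_k}\big),\qquad
\chi_I\big|_{z=z_*}=\big(z_*-y_a,\ e^{x_a}\big)\prod_{a<k\le b}(-d_k).
\]
So $\chi_I(x,p)\in X_\ell$ for all $(x,p)\in\cP$ and all segments $I$.

The map $\chi_I$ is a composition of merging maps with $\ell_1=1$ and
$\Delta_1=\psi$. By Lemma~\ref{lsplit} it is birational in the variables
$(e^{x_k},y_k)_{k\in I}$ and carries the canonical bracket to (\ref{AB}). Its
inverse is regular at the image of every point of $\cP$.

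\section{Explicit discretizations}

\subsection{The maps $\Phi_h$ and $\Phi'_h$}

Fix one of the flows and an integer $m\ge1$. Put
\[
q=\begin{cases}2,&\psi=1,\\1,&\psi_1\ne0,\end{cases}\qquad n=qm,\qquad
E(u)=\sum_{i=0}^n\frac{u^i}{i!}.
\]
Divide the lattice into an even number $2K$ of consecutive {\it blocks} $I_j$,
with $j$ taken modulo $2K$, of sizes $m_j\ge m$. This is possible for every
$N\ge2m$, and the main case is $m_j=m$. The {\it cell} $\cC_j$ is the block $I_j$
followed by $I_{j+1}$. Define
\begin{equation}\label{Dpm}
\Delta_j^\pm(z)=\psi(z)^{m_j}\,E\big(\pm hf(z)\big).
\end{equation}
For each of the flows and every $h$, these are nonzero polynomials of degree at most
$2m_j$. The Lax matrix of a cell is
\begin{equation}\label{cell}
\cL_j=T\big[\,\chi_{\cC_j}(x,p)\,;\ \psi^{m_j+m_{j+1}}E(hf)E(-hf)\,\big].
\end{equation}
It depends only on the variables of this cell. At $h=0$ it is the product of the
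matrices $L_k$ over the cell.

The map $\Phi_h:(x,p)\mapsto(\widetilde x,\widetilde p)$ is defined by
\begin{equation}\label{scheme}
\cL_j=U_{j+1}U_j\quad(j\text{ odd}),\qquad
\widetilde\cL_j=U_{j+1}U_j\quad(j\text{ even}),
\end{equation}
where $U_j=T[\xi_j;\Delta_j^+]$ for odd $j$, and $U_j=T[\xi_j;\Delta_j^-]$ for even
$j$. By (\ref{prod}) this means
\begin{equation}\label{algo}
(\xi_{j+1},\xi_j)=\sigma\big(\chi_{\cC_j}(x,p)\big)\quad(j\text{ odd}),\qquad
(\widetilde x,\widetilde p)\big|_{\cC_j}=
\chi_{\cC_j}^{-1}\big(\mu(\xi_{j+1},\xi_j)\big)\quad(j\text{ even}).
\end{equation}
Here $\sigma$ is taken with $\Delta_1=\Delta_j^+$, and $\mu$ with
$\Delta_1=\Delta_j^-$. Only rational operations within single cells are involved.

The map $\Phi'_h$ is defined in the same way, with the words ``odd'' and ``even''
exchanged throughout. The discrete evolution applies $\Phi_h$ and $\Phi_h'$ in
turn, so it consists in iterating
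\[
F_h=\Phi'_h\circ\Phi_h .
\]

\begin{theorem}
For each of the eleven flows, each $m\ge1$ and each $N\ge2m$, the following holds.
\begin{enumerate}
\item[\rm(a)] For every real $h$ the maps $\Phi_h$, $\Phi_h'$ are symplectic, and
birational in the variables $(e^{x_k},y_k)$. The new variables in each new cell
depend only on the old variables in the two old cells that meet it. Moreover,
$F_{-h}=F_h^{-1}$.
\item[\rm(b)] For every real $h$ the map $F_h$ has a $2\times2$ Lax representation
with the matrices {\rm(\ref{cell})}, which satisfy {\rm(\ref{rr})}. It has $N$
functionally independent integrals in involution.
\item[\rm(c)] On every compact subset of $\cP$ and for small $h$, the maps $\Phi_h$,
$\Phi'_h$ are real analytic and differ from the time $h$ map of the flow by
$O(h^{n+1})$. Thus the discretization has order $n$.
\item[\rm(d)] Let all $m_j=m$ and $N\ge6m$. No family of maps with the dependence
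property in {\rm(a)} differs from the time $h$ map of the flow by $O(h^{n+2})$ on a
nonempty open subset of $\cP$.
\item[\rm(e)] Let $n$ be even and $\psi>0$ on $J$. Then for every real $h$ the
maps $\Phi_h$, $\Phi_h'$ are real analytic diffeomorphisms of $\R^{2N}$. For
initial data in a compact set and $h$ in a bounded interval, all $p_k$ and
$x_{k+1}-x_k$ are uniformly bounded along the entire orbits of $F_h$. Along these
orbits the integrals $\tr(L_N\cdots L_1)$ of the flow change by $O(h^{n+2})$,
uniformly for all time.
\end{enumerate}
\end{theorem}

The condition $\psi>0$ on $J$ holds for the systems of Sect.~4, 5, 6, 8 of [S],
and for those of Sect.~10 with $\delta\ge0$. In all these cases $\cP=\R^{2N}$. For
the remaining systems I do not claim (e).

\subsection{Special cases}

\paragraph*{Relativistic Toda lattice, flow RTL+, $m=1$.} Here
$\Delta^\pm=g^2z(1\mp hz)$. Put $c_k=g^2e^{x_{k+1}-x_k+p_k}$. By (\ref{one}),
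merging the sites $k$, $k+1$ with $\Delta_1=\Delta^-$ gives
\[
A=(z-y_{k+1})(z-y_k)-zc_k(1+hy_k),\qquad B=e^{x_k}\big((1+hc_k)z-y_{k+1}\big).
\]
Comparing with the same formulas at $h=0$, we find that $\chi^{-1}\circ\mu$ is the
composition $\Gamma_k(h)$ of two substitutions:
\[
\begin{array}{ll}
\text{first}&(e^{x_k},e^{p_k},e^{-p_{k+1}})\ \mapsto\
(1+hc_k)\,(e^{x_k},e^{p_k},e^{-p_{k+1}}),\\[1mm]
\text{then}&e^{x_{k+1}}\ \mapsto\ (1+he^{p_{k+1}})\,e^{x_{k+1}} .
\end{array}
\]
Each substitution preserves its own multiplier, so it is inverted by a division. The
map $\Phi_h$ applies $\Gamma_k(-h)^{-1}$ for all odd $k$, and then $\Gamma_k(h)$
for all even $k$.

\paragraph*{Toda lattice, $m=2$.} The cells have four sites,
\[
\Delta^\pm=1\mp hz+\tfrac12h^2z^2\mp\tfrac16h^3z^3+\tfrac1{24}h^4z^4,
\]
and (\ref{lin}) is a linear system of size six. This gives an explicit, symplectic,
completely integrable scheme of order four, to which part (e) applies.

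\section{Lax representations and complete integrability}

\paragraph*{Proof of (a).} Each map in (\ref{algo}) is birational and preserves
the brackets, by Lemma~\ref{lsplit} and Sect.~2.4. The dependence property is
visible in (\ref{algo}). The change $h\to-h$ preserves $\cL_j$ and exchanges
$\Delta_j^+$ with $\Delta_j^-$. So (\ref{scheme}), read from the new variables to
the old ones, is the definition of $\Phi'_{-h}$. Thus $\Phi'_{-h}=\Phi_h^{-1}$,
and $F_{-h}=\Phi_h^{-1}\circ(\Phi'_h)^{-1}=F_h^{-1}$. \qed

\paragraph*{Proof of (b).} Let $U'_j$ be the factors used in the second step,
and let $\widehat\cL_j$ be the Lax matrices after it. For odd $j$ we have
$U'_jU'_{j-1}=U_jU_{j-1}$, so we may put
\[
V_j=(U_j')^{-1}U_j=U'_{j-1}U_{j-1}^{-1}.
\]
The Lax representation for the map $F_h$ is
\begin{equation}\label{dLax}
\widehat\cL_jV_j=V_{j+2}\cL_j\qquad(j\text{ odd}),
\end{equation}
both sides being equal to $U'_{j+1}U_j$. Hence
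\[
\tau_h(z)=\tr\cM,\qquad \cM=\cL_{2K-1}\cdots\cL_3\cL_1\in\cT_N,
\]
is preserved by $F_h$. The odd cells are disjoint, and each $\cL_j$ satisfies
(\ref{rr}) by Lemma~\ref{lr} and Sect.~2.4. So $\cM$ satisfies (\ref{rr}), and
$\{\tau_h(z),\tau_h(w)\}=0$.

The total momentum $P=\sum p_k$ is preserved too. If $\vp=1$, it is the sum of the
zeros of the entry $A$ of $\cM$, and this sum is additive under multiplication of
matrices from the spaces $\cT_\ell$. Otherwise $e^{\vp_1P}=\kappa(\cM)$, and
$\kappa$ is multiplicative. In both cases (\ref{scheme}) leaves $P$ unchanged. A
common shift of all $x_k$ conjugates all $\cL_j$ by the same diagonal matrix, so
$\{P,\tau_h\}=0$.

It remains to find $N$ independent functions among $P$ and the coefficients of
$\tau_h$. By Lemma~\ref{lsplit}, the first row $(A,B)$ of $\cM$ defines a birational
map $\Xi_h$ from the phase space to $X_N$. We have $\cM=T[(A,B);\Delta]$, where
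\[
\Delta=\psi^N\big(E(hf)E(-hf)\big)^K .
\]
Fix $B$ with $N-1$ simple zeros $\zeta_i$, none of them a zero of $\vp$. Since
$\cM(\zeta_i)$ is triangular,
\begin{equation}\label{quad}
A(\zeta_i)^2-\tau_h(\zeta_i)A(\zeta_i)+\kappa\Delta(\zeta_i)=0 .
\end{equation}
The value of $P$ determines $\kappa$, and also either the sum of the zeros of $A$
or the value $A(z_0)$. This datum and the $N-1$ values $A(\zeta_i)$ determine the
monic polynomial $A$. So for fixed $B$ at most $2^{N-1}$ polynomials $A$ give the
same $(P,\tau_h)$. The differential of $(P,\tau_h)$ therefore has rank at least
$N$ at a generic point. \qed

\section{Order of accuracy}

\subsection{Transition matrices of the flow}

Take a solution of the flow with initial point in $\cP$. It is analytic in time.
By (\ref{zc}), for $\psi(z)\ne0$ the system
\[
\Psi_{k+1}=L_k\Psi_k,\qquad \dot\Psi_k=M_k\Psi_k\qquad(k\in\mathbb Z)
\]
has an invertible matrix solution. Put
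\[
G_{k,\ell}(s;t)=\Psi_{k+\ell}(s+t)\,\Psi_k(s)^{-1}.
\]
The Taylor coefficients of this matrix in $t$ are rational in $z$ and analytic in
$s$. One would expect their degrees in $z$, or their poles at $z_*$, to grow with
each order. The next lemma, on which the construction rests, shows that they do
not grow at all up to order $q\ell$.

\begin{lemma}\label{lkey}
The Taylor polynomial $Q$ of $G_{k,\ell}(s;t)$ of degree $q\ell$ in $t$ takes values
in $\cT_\ell$, and
\begin{equation}\label{detQ}
\det Q=\kappa(Q)\,\psi^\ell e^{tf}+O(t^{q\ell+1}).
\end{equation}
\end{lemma}

\begin{proof}
{\it One site.} Let $G=G_{k,1}$ and $W=M_{k+1}L_k$. We have
$\partial_tG=W(s+t)\Psi_k(s+t)\Psi_k(s)^{-1}$, and therefore
\[
G=L_k+tW+\tfrac12t^2(\dot W+WM_k)+O(t^3),
\]
with coefficients taken at time $s$. Formulas (\ref{MLp}), (\ref{MLm}) show that
$W\in\cT_1^0$ and
\[
\kappa(L_k+tW)=\vp(y_k)(1+t\vp_1u_{k+1}).
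\]
On the other hand, by (\ref{zc}),
\[
\det(L_k+tW)=\vp(y_k)\,\psi\cdot\big(1+tf+t\vp_1u_{k+1}\big)+O(t^2).
\]
This proves the claim for $q=1$.

Let $q=2$, so that $\psi=1$ and $\omega=-\vp_1$. By (\ref{MLp}),
\[
W=\begin{pmatrix}w_1&0\\ \vp(z)w_2&-\vp_0\end{pmatrix}
\]
with $w_1,w_2$ independent of $z$. With (\ref{Mp}) this gives $WM_k\in\cT^0_1$.
Also $\dot W\in\cT_1^0$, so $Q\in\cT_1$. Next, $\partial_tG=M_{k+1}(s+t)\,G$, and
hence
\[
\det G=c(t)\,e^{tf},\qquad
c(t)=\vp(y_k(s))\exp\Big(\vp_1\int_s^{s+t}u_{k+1}\Big).
\]
If $\vp=1$, then $c=1=\kappa(Q)$. Otherwise $L_k(z_0)$ and $M_{k+1}(z_0)$ are upper
triangular, and the upper left entry of the same differential equation gives
$-\vp_1G_{11}(z_0)=c(t)$. Thus $\kappa(Q)=c(t)+O(t^3)$, and (\ref{detQ}) follows.

{\it Several sites.} Divide the time among the sites, $t=t_1+\dots+t_\ell$. Then
\[
G_{k,\ell}(s;t)=G_{k+\ell-1,1}(s+t_1+\dots+t_{\ell-1};t_\ell)\cdots
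G_{k+1,1}(s+t_1;t_2)\,G_{k,1}(s;t_1).
\]
Expand in $t_1,\dots,t_\ell$ and read this identity over the algebra
\[
\mathcal R=\R[t_1,\dots,t_\ell]\big/(t_1^{q+1},\dots,t_\ell^{q+1}).
\]
The result for one site holds for all $s$. So over $\mathcal R$ the factor with time
increment $t_i$ belongs to $\cT_1$, and its determinant is $\psi e^{t_if}$ times its
value of $\kappa$. By (\ref{mult}), the product belongs to $\cT_\ell$, and its
determinant is $\psi^\ell e^{tf}$ times its value of $\kappa$.

Finally, the substitution $t\mapsto\sum t_i$ embeds $\R[t]/(t^{q\ell+1})$ into
$\mathcal R$. Indeed, in $\mathcal R$ we have $(\sum t_i)^{q\ell+1}=0$, while
$(\sum t_i)^{q\ell}$ is a nonzero multiple of $\prod t_i^q$. Hence both statements
hold modulo $t^{q\ell+1}$.
\end{proof}

\subsection{The local error}

\paragraph*{Proof of (c).} It suffices to treat $\Phi_h$. At $h=0$ and at a point of
$\cP$, formulas (\ref{algo}) give $\xi_j=\chi_{I_j}(x,p)$ and
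$(\widetilde x,\widetilde p)=(x,p)$. All maps in (\ref{algo}) are regular there,
by Lemma~\ref{lsplit} and Sect.~2.4. So $\Phi_h$ is analytic in $(x,p,h)$ near
$\cP\times\{0\}$, and it is enough to prove the error estimate for each initial
point separately.

Let $k_j$ be the first site of $I_j$. For the exact solution put
\[
G_j=\Psi_{k_{j+1}}(h)\Psi_{k_j}(0)^{-1}\quad(j\text{ odd}),\qquad
G_j=\Psi_{k_{j+1}}(0)\Psi_{k_j}(h)^{-1}\quad(j\text{ even}).
\]
Then $G_{j+1}G_j$ is the product of the $L_k$ over $\cC_j$, taken at time $0$ for odd
$j$ and at time $h$ for even $j$.

Apply Lemma~\ref{lkey} with $(s,t)=(0,h)$ for odd $j$, and with $(s,t)=(h,-h)$ for
even $j$. Since $qm_j\ge n$, we obtain matrices $Q_j(h)\in\cT_{m_j}$ with
\[
Q_j=G_j+O(h^{n+1}),\qquad \Delta(Q_j)=\Delta_j^\pm+O(h^{n+1}),
\]
where the sign is $+$ for odd $j$ and $-$ for even $j$. The first row $\eta_j(h)$ of
$Q_j$ equals $\chi_{I_j}(x,p)\in X_{m_j}$ at $h=0$. By Lemma~\ref{lcomp},
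$Q_j=T[\eta_j;\Delta_j^\pm]+O(h^{n+1})$. Hence
\[
\mu(\eta_{j+1},\eta_j)=\begin{cases}
\chi_{\cC_j}\big(x(0),p(0)\big)+O(h^{n+1}),&j\text{ odd},\\[1mm]
\chi_{\cC_j}\big(x(h),p(h)\big)+O(h^{n+1}),&j\text{ even}.\end{cases}
\]
Apply $\sigma$ to the first line. It is analytic jointly in its argument and in $h$,
so $\xi_j=\eta_j+O(h^{n+1})$ for all $j$. Substitute this into the second line and
apply $\chi_{\cC_j}^{-1}$. The result is
$(\widetilde x,\widetilde p)=(x(h),p(h))+O(h^{n+1})$. \qed

\subsection{Optimality}

\paragraph*{Proof of (d).} Suppose that such a family exists on an open set. Then the
time derivatives of order $n+1$ of the exact solution in a new cell do not depend
there on the variables outside the two old cells that meet it. These two cells
extend $m$ sites beyond each end of the new cell.

For the flows (\ref{plus}), let $k$ be the last site of a new cell. Arrange the
variables in the order $\dots,x_k,p_k,x_{k+1},p_{k+1},\dots$ If $\psi=1$, each
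differentiation in time moves the last variable involved by exactly one place,
because
\[
\partial\dot x_l/\partial p_l=\vp(y_l),\qquad
\partial\dot p_l/\partial x_{l+1}=v_{l+1},
\]
and no later variables enter $\dot x_l$, $\dot p_l$. By induction,
$\partial p_k^{(2m+1)}/\partial x_{k+m+1}$ is a product of such factors, so it does
not vanish.

If $\psi_1\ne0$, the last variable entering $\dot x_l$ and $\dot p_l$ is $x_{l+1}$.
The same induction gives
\[
\frac{\partial x_k^{(m+1)}}{\partial x_{k+m+1}}
=\prod_{l=k}^{k+m}\psi_1\vp(y_l)v_{l+1}\neq0 .
\]

For the flows (\ref{minus}), let $k$ be the first site of a new cell. The only
variable of an earlier site that enters $\dot x_l$, $\dot p_l$ is $x_{l-1}$, and
$\partial\dot x_l/\partial x_{l-1}=\psi_1\vp(y_l)v_l/d_l^2\ne0$. So
$\partial x_k^{(m+1)}/\partial x_{k-m-1}\ne0$.

In each case only sites within distance $m+1$ of $k$ occur. Since $N\ge6m$, these
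sites are distinct, and the site $k\pm(m+1)$ in question lies outside the two old
cells. This is a contradiction. \qed

\section{Arbitrary stepsize}

\subsection{Positivity}

Let $X_\ell^+$ be the set of real rows $(A,B)$ such that
\[
\frac BA=\sum_{i=1}^\ell\frac{b_i}{z-z_i},\qquad
z_1<\dots<z_\ell,\quad z_i\in J,\quad b_i>0 .
\]
It is connected, and open in the set of real points of $X_\ell$.

It is also closed in that set. At a limit point the zeros of $A$ lie in the closure
of $J$, and hence in $J$, as $\kappa\neq0$. The weights stay bounded, because their
sum is a coefficient of $B$. So the limit has an expansion as above with $b_i\ge0$
and possibly coinciding $z_i$. Coprimality then forces distinct $z_i$ and positive
$b_i$.

\begin{lemma}\label{lpos}
If $\Delta_1$ is real and positive on $J$, then $\mu$ is a real analytic
diffeomorphism of $X^+_{\ell_2}\times X^+_{\ell_1}$ onto $X_\ell^+$.
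\end{lemma}

\begin{proof}
{\it The image lies in $X_\ell^+$.} Let $Z$ be the set of points of
$X^+_{\ell_2}\times X^+_{\ell_1}$ that are mapped into $X^+_\ell$. It is open. At a
limit point of $Z$ the zeros of $A$ lie in $J$, since $\kappa=\kappa_1\kappa_2\ne0$.
By (\ref{common}), $A$ and $B$ are then coprime. So $Z$ is closed.

To see that $Z$ is nonempty, take $A_1,A_2$ coprime and replace $B_2$ by
$\varepsilon B_2$ with small $\varepsilon>0$. The zeros of $A$ are simple, lie in $J$,
and are close to those of $A_1A_2$. Near a zero of $A_1$, the residue of $B/A$ is
close to the positive residue of $B_1/A_1$. Near a zero of $A_2$ it equals, by
(\ref{lin}),
\[
\frac{\varepsilon\kappa_1\Delta_1B_2}{A_1A'}
=\varepsilon\Big(\frac{\kappa_1\Delta_1}{A_1^2}\cdot\frac{B_2}{A_2'}+o(1)\Big)>0 .
\]
By connectedness, $Z=X^+_{\ell_2}\times X^+_{\ell_1}$.

{\it The map is onto.} Given $\xi=(A,B)\in X_\ell^+$, let $\rho$ be the positive
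measure with masses $b_i/\Delta_1(z_i)$ at the points $z_i$. Let $A_1$ be its monic
orthogonal polynomial of degree $\ell_1$. The zeros of $A_1$ are simple and lie in
$(z_1,z_\ell)\subset J$. Define polynomials
\[
S(z)=A(z)\int\frac{A_1(s)}{z-s}\,d\rho(s),\qquad
B_1(z)=\int\frac{\Delta_1(s)A_1(z)-\Delta_1(z)A_1(s)}{z-s}\,d\rho(s).
\]
They satisfy $BA_1-AB_1=\Delta_1S$. Orthogonality gives $\deg S<\ell_2$, and then
$\deg B_1<\ell_1$.

Let $\zeta$ be a zero of $A_1$, and put $a(s)=A_1(s)/(s-\zeta)$. Orthogonality gives
$\int a^2d\rho=a(\zeta)\int a\,d\rho$. Therefore
\[
\frac{B_1(\zeta)}{A_1'(\zeta)}=\frac{\Delta_1(\zeta)}{a(\zeta)}\int a\,d\rho
=\frac{\Delta_1(\zeta)}{a(\zeta)^2}\int a^2d\rho>0 .
\]
So $\xi_1=(A_1,B_1)\in X^+_{\ell_1}$.

Put $\xi_2=(A_2,B_2)=\xi\,T[\xi_1;\Delta_1]^{-1}$. Then $B_2=S/\kappa_1$, and
\[
A_2A_1=A-\vp B_2C_1,\qquad A_2B_1=B-B_2D_1 .
\]
Since $A_1,B_1$ are coprime, $A_2$ is a polynomial, and it is monic of degree
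$\ell_2$. A common zero of $A_2,B_2$ would be one of $A,B$, and
$\kappa(A_2)=\kappa/\kappa_1\ne0$. So $\xi_2$ is a real point of $X_{\ell_2}$, depending
continuously on $\xi\in X_\ell^+$. For $\xi$ in the image of
$X^+_{\ell_2}\times X^+_{\ell_1}$ it lies in $X^+_{\ell_2}$, because (\ref{lin}) then has
only one solution. As $X_\ell^+$ is connected and $X_{\ell_2}^+$ is open and closed,
$\xi_2\in X^+_{\ell_2}$ for all $\xi$.

Thus $\mu$ is onto. By Lemma~\ref{lsplit}, $\sigma$ is its regular inverse.
\end{proof}

\subsection{Global existence and boundedness}

\paragraph*{Proof of (e).} For even $n$ the polynomial $E$ is positive on $\R$. Indeed,
at its minimum point $u$ we have $E'(u)=0$, so $u\ne0$ and $E(u)=u^n/n!>0$. Hence all
$\Delta_j^\pm$ are positive on $J$, for every real $h$.

The map $(x,p)\mapsto(z-y,e^x)$ identifies $\R^2$ with $X_1^+$. By Lemma~\ref{lpos},
each $\chi_I$ is a diffeomorphism of $\R^{2|I|}$ onto $X^+_{|I|}$. By the same lemma and
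(\ref{algo}), $\Phi_h$ and $\Phi_h'$ are real analytic diffeomorphisms of $\R^{2N}$.
Likewise, the map $\Xi_h$ of Sect.~4 is a diffeomorphism of $\R^{2N}$ onto $X_N^+$, and
its inverse is continuous jointly with $h$. A common shift of the $x_k$ by $c$
preserves $A$ and multiplies $B$ by $e^c$.

We claim that at every point of $\R^{2N}$ the polynomial $\tau_h$ has degree $N$, and
that its zeros $\theta_i$ lie in $J$ and interlace the zeros $\zeta_i$ of $B$:
\begin{equation}\label{inter}
\theta_1<\zeta_1<\theta_2<\dots<\zeta_{N-1}<\theta_N .
\end{equation}
Since $(A,B)\in X_N^+$, the $\zeta_i$ strictly separate the zeros of $A$. At $\zeta_i$
we have $AD=\kappa\Delta>0$, so $\tau_h=A+D$ has the sign of $A$. The same is true near
both ends of $J$. At a finite end $z_0$ this follows from
$A(z_0)D(z_0)=\kappa\Delta(z_0)\ge0$ and $A(z_0)\neq0$. At an infinite end, $D/A$ tends
to the coefficient of $z^{2N}$ in $\kappa\Delta$, which is nonnegative. So $\tau_h$ changes
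sign $N$ times in $J$, which proves (\ref{inter}).

Now take any sequence of points on orbits of the maps $F_h$, with initial data in a
compact set and $h$ bounded. We show that after common shifts of the $x_k$ it has a
convergent subsequence. Choose the shifts so that $B$ is monic. Pass to a subsequence
along which $h$ and the initial data converge. Then the conserved quantities
$(P,\tau_h)$ converge to their values at the limiting initial point. By (\ref{inter}),
applied at that point, the zeros $\theta_i$ converge to distinct points of $J$. So we may
assume that each $\zeta_i$ converges to a point of $[\theta_i,\theta_{i+1}]\subset J$.

By (\ref{quad}) the values $A(\zeta_i)$ are bounded, and we may assume that they converge.
In the limit $\kappa\Delta(\zeta_i)>0$, so (\ref{quad}) gives $A(\zeta_i)\ne0$ and
$\tau_h(\zeta_i)\ne0$. In particular the limits of the $\zeta_i$ are distinct. The
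interpolation data used in Sect.~4 now show that $A$ converges. The limit row $(A,B)$ is
coprime and has $\kappa\ne0$, so it belongs to $X_N^+$. Applying $\Xi_h^{-1}$ gives the
required convergence. Hence all $p_k$ and $x_{k+1}-x_k$ are uniformly bounded.

Finally, $E(u)E(-u)$ is even and equals $1+O(u^{n+1})$, so it equals $1+O(u^{n+2})$. By
(\ref{cell}) and Lemma~\ref{lcomp}, $\tau_h-\tau_0=O(h^{n+2})$ coefficientwise, uniformly
on every set where $p_k$ and $x_{k+1}-x_k$ are bounded. Since $\tau_h$ is constant on
orbits and $\tau_0=\tr(L_N\cdots L_1)$, the last assertion follows. \qed

\section{Bibliographical remarks}

The eleven flows, their Lax representations and their $r$--matrices are taken from [S],
where their history can be found. Sect.~1 only rewrites them in a common notation.
\begin{itemize}
\item Yu.B.~Suris. A collection of integrable systems of the Toda type in continuous and
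discrete time, with $2\times2$ Lax representations. arXiv:solv-int/9703004.
\end{itemize}
The classical explicit discretizations of the Toda lattice are due to Hirota and to
Suris. Suris showed that such maps are governed by a deformed Lax matrix, which belongs
to the relativistic Toda hierarchy. Formula (\ref{cell}) develops this idea. The Lax matrices
of Sect.~7.1 and 7.3 of [S] are, up to gauge, the matrices (\ref{one}) with $\Delta=1+hz$.
\begin{itemize}
\item R.~Hirota. Nonlinear partial difference equations. II. Discrete time Toda equation.
{\it J. Phys. Soc. Japan} {\bf 43} (1977) 2074--2078.
\item Yu.B.~Suris. Discrete time generalized Toda lattices: complete integrability and
relation with relativistic Toda lattices. {\it Phys. Lett. A} {\bf 145} (1990) 113--119.
\end{itemize}
The later theory rests mainly on B\"acklund transformations. These keep the integrals of the
flow, but on a periodic lattice they require the solution of a closure problem around the
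whole ring. For this theory, for local forms of the implicit equations, and for a recent
formulation in terms of circuits, see:
\begin{itemize}
\item Yu.B.~Suris. {\it The problem of integrable discretization: Hamiltonian approach.}
Birkh\"auser, 2003; Discrete time Toda systems. arXiv:1803.01263.
\item T.~Tsuchida. A systematic method for constructing time discretizations of integrable
lattice systems: local equations of motion. arXiv:0906.3155.
\item \v Z.~Krajnik, E.~Ilievski, T.~Prosen, B.J.A.~H\'ery, V.~Pasquier. Integrable fishnet
circuits and Brownian solitons. arXiv:2411.08030.
\end{itemize}
The list of lattices has also grown since 1997. The further realizations in Suris's book
and review are not treated here, and neither are the elliptic lattices studied in:
\begin{itemize}
\item V.E.~Adler, Yu.B.~Suris. $Q_4$. arXiv:nlin/0309030.
\item D.~Murinov, A.~Zotov. Elliptic Ruijsenaars--Toda and elliptic Toda chains: classical
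$r$--matrix structure and relation to XYZ chain. arXiv:2602.08143.
\end{itemize}
Refactorization of matrix polynomials is a standard source of integrable maps. Its
arrangement in a staggered (``brick wall'') pattern, with factors of the lowest degree, is the
basis of light--cone discretizations and of integrable Trotterization:
\begin{itemize}
\item J.~Moser, A.P.~Veselov. Discrete versions of some classical integrable systems and
factorization of matrix polynomials. {\it Commun. Math. Phys.} {\bf 139} (1991) 217--243.
\item L.D.~Faddeev, A.Yu.~Volkov. Hirota equation as an example of an integrable symplectic
map. {\it Lett. Math. Phys.} {\bf 32} (1994) 125--135.
\item M.~Vanicat, L.~Zadnik, T.~Prosen. Integrable Trotterization: local conservation laws and
boundary driving. {\it Phys. Rev. Lett.} {\bf 121} (2018) 030606.
\end{itemize}
The algebra of Sect.~2 is largely known. The brackets (\ref{AB}) are of the Atiyah--Hitchin
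type. For $\vp=1$, matrices with a fixed determinant are closely related to slices in the
affine Grassmannian, whose multiplication is known to be birational and Poisson. There are
also trigonometric versions. I included proofs because the exact set of regular points is needed.
\begin{itemize}
\item L.~Faybusovich, M.~Gekhtman. Poisson brackets on rational functions and
multi--Hamiltonian structure for integrable lattices. {\it Phys. Lett. A} {\bf 272} (2000)
236--244.
\item A.~Braverman, M.~Finkelberg, H.~Nakajima. Coulomb branches of $3d$ $\mathcal N=4$ quiver
gauge theories and slices in the affine Grassmannian. arXiv:1604.03625.
\item M.~Finkelberg, J.~Kamnitzer, K.~Pham, L.~Rybnikov, A.~Weekes. Comultiplication for
shifted Yangians and quantum open Toda lattice. arXiv:1608.03331.
\item J.~Kamnitzer, K.~Pham, A.~Weekes. Hamiltonian reduction for affine Grassmannian slices
and truncated shifted Yangians. arXiv:2009.11791.
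\item M.~Finkelberg, A.~Tsymbaliuk. Multiplicative slices, relativistic Toda and shifted
quantum affine algebras. arXiv:1708.01795.
\end{itemize}
Equation (\ref{lin}) is a multipoint Pad\'e problem. Its solution by polynomials orthogonal with
respect to a modified measure, used in Lemma~\ref{lpos}, is classical. The interlacing argument
of Sect.~6.2 follows the spectral theory of periodic Jacobi matrices.
\begin{itemize}
\item A.A.~Gonchar, G.~L\'opez Lagomasino. On Markov's theorem for multipoint Pad\'e
approximants. {\it Math. USSR Sbornik} {\bf 34} (1978) 449--459.
\item P.~van Moerbeke. The spectrum of Jacobi matrices. {\it Invent. Math.} {\bf 37} (1976)
45--81.
\end{itemize}
To my knowledge, the choice (\ref{Dpm}) of determinants for blocks of several sites,
Lemma~\ref{lkey}, and the resulting explicit integrable discretizations of order higher than two
are new.

\end{document}
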